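\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\IW}{\mathrm{IW}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Av}{\mathrm{Av}_{\psi}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\std}{{}^{\psi}\Delta}
\newcommand{\cstd}{{}^{\psi}\nabla}
\newcommand{\tstd}{{}^{\psi}\tilde{\Delta}}
\newcommand{\Dmod}{{}^{\mathrm{mod}}D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
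\DeclareMathOperator{\soc}{soc}

\title[Convolution-exact sheaves and the affine Grassmannian]{Convolution-exact sheaves, tilting complexes, and the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov and Morton-Ferguson proved that a convolution-exact perverse sheaf on the affine flag variety becomes tilting after Iwahori--Whittaker averaging. We give a short proof which uses neither the Langlands dual group nor the thick flag variety. The main point is that convolution with an irreducible perverse sheaf on the affine Grassmannian kills the differential of every minimal complex of Iwahori--Whittaker tilting sheaves. This follows from the decomposition theorem and Verdier duality. We also give a short, separate proof of their description of the noncommutative Springer $t$-structure by the Radon transform.
\end{abstract}

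\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On the flag variety $G/B$ of a reductive group, tilting perverse sheaves can be recognized by how they convolve. Mirkovi\'c observed that a perverse sheaf smooth along the Schubert cells is tilting as soon as convolution with it preserves perversity, see \cite[Remark 7]{AB}. His argument uses the longest element of the Weyl group.

The affine Weyl group has no longest element, and on the affine flag variety $X$ the statement fails, as the central sheaves of Gaitsgory \cite{G} show. Arkhipov and Bezrukavnikov proved that central sheaves do become tilting under the Iwahori--Whittaker averaging functor $\Av$, and asked whether convolution-exactness alone is responsible \cite[Theorem 7, Remark 10]{AB}. Peng \cite{P} found an obstruction to imitating Mirkovi\'c's argument directly. The question was settled by Bezrukavnikov and Morton-Ferguson.

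\begin{theorem}[\cite{BMF}, Theorem 1.2]\label{thm:main}
If $\cF\in\Perv_I(X)$ is convolution-exact, then $\Av(\cF)$ is tilting. More generally, an object of $\Perv_{\IW}(X)$ is convolution-exact if and only if it is tilting.
\end{theorem}

Their proof is the only earlier one we know in this generality. It uses the equivalences of \cite{AB} and \cite{B} with coherent sheaves for the dual group, the noncommutative Springer resolution of \cite{BM}, the comparison of $t$-structures in \cite[Theorem 54]{B}, and the Radon transform to the thick flag variety. For central sheaves, Taylor \cite{T} has since replaced the dual group input by a microlocal argument on moduli of bundles. His proof keeps the Radon transform and works over the integers.

In this paper we prove Theorem \ref{thm:main} without any of these tools. Every object of $D^b_{\IW}(X)$ is represented by a minimal complex of tilting sheaves, and we show that the terms of this complex can be detected on the affine Grassmannian $\Gr$.

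\begin{theorem}\label{thm:terms}
Let $\cF\in D^b_{\IW}(X)$ be represented by a minimal complex $\cT^\bullet$ of tilting sheaves. For every irreducible $\cG\in\Perv_I(\Gr)$ and every $i$,
\[
{}^pH^i(\cF*\cG)\cong \cT^i*\cG .
\]
If $\cT^i\neq 0$, then this object is nonzero for some such $\cG$.
\end{theorem}

Theorem \ref{thm:main} follows at once. Besides the basic formalism of tilting sheaves, the proof uses Artin vanishing, the decomposition theorem, and the semisimplicity of $\Perv_{\IW}(\Gr)$, which is a standard consequence of parity. It therefore also gives an independent proof of \cite[Theorem 7]{AB}, a result on which the equivalences used in \cite{BMF} depend. As in \cite{BMF}, the coefficients have characteristic zero.

In \cite{BMF}, Theorem \ref{thm:main} is deduced from the other main result of that paper. It concerns the thick flag variety $Y$ and the noncommutative Springer $t$-structure $(\Dmod^{\leq 0},\Dmod^{\geq 0})$ on $D^b_{\IW}(X)$.

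\begin{theorem}[\cite{BMF}, Theorem 1.1]\label{thm:radon}
The preimage of the perverse $t$-structure under the Radon transform $D^b_{\IW}(X)\to D^b_{\IW}(Y)$ is a $t$-structure, and it equals $(\Dmod^{\leq 0},\Dmod^{\geq 0})$.
\end{theorem}

We do not need this result for Theorem \ref{thm:main}, but it too has a short proof, which we give in Section \ref{sec:radon}. Its statement involves the equivalence of \cite{AB}. Our argument uses only the two axioms by which \cite{BM} characterizes the $t$-structure, in the manner of the uniqueness proof given there, together with Yun's computation of the Radon transform \cite{Y}.

Several ideas behind Theorem \ref{thm:terms} come from earlier work. In \cite{BMF}, convolution-exactness is tested against objects supported at the origin of the dual nilpotent cone, and our sheaves on $\Gr$ play the same role. Their choice was suggested by Soergel's combinatorics of the antispherical module \cite[Section 5]{S}. When $\cG$ is a skyscraper sheaf, our key Proposition \ref{prop:key} is close to a result which Yun proves using weights and whose idea he credits to Bezrukavnikov: the direct image of an indecomposable tilting sheaf to a partial flag variety is indecomposable or zero \cite[Section 3.4]{Y}. The last step of that proposition is a form of the familiar argument that a self-dual module with only scalar endomorphisms is simple. Isolating a stalk by means of a long translation, as in Lemma \ref{lem:nonzero}, is a device used in \cite{AB} and \cite{BL}.

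\section{Preliminaries}

Let $G$ be a connected reductive group over an algebraic closure $k$ of a finite field. We use $\Ql$-sheaves, with $\ell\neq\operatorname{char}k$. Perversity and the tilting property are checked over $k$, so this also covers a finite ground field.

Fix opposite Borel subgroups $B$ and $B^-$ with common maximal torus $T$, and put $N=\dim G/B$. Let $F=k((t))$ and $K=G(k[[t]])$. Let $I,I'\subset K$ be the preimages of $B,B^-$, and let $I'_u$ be the pro-unipotent radical of $I'$. We set
\[
X=G(F)/I,\qquad \Gr=G(F)/K.
\]
The projection $\pi:X\to\Gr$ is a fibration with fiber $G/B$. Let $W_f$ be the Weyl group, $w_0$ its longest element, $W$ the extended affine Weyl group, and ${}^fW$ the set of $w\in W$ which are minimal in $W_fw$. We write $\Delta_w,\nabla_w\in\Perv_I(X)$ for the standard and costandard sheaves, and $\DD$ for Verdier duality. Recall that $\Delta_w$ and $\nabla_{w^{-1}}$ are inverse to each other under convolution.

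\subsection{Iwahori--Whittaker sheaves}

Fix a generic character $\psi:I'_u\to\mathbb{G}_a$. For $Z=X$ or $\Gr$, let $D^b_{\IW}(Z)$ be the category of complexes which are $I'_u$-equivariant against the pullback by $\psi$ of the Artin--Schreier sheaf. It is a full subcategory of the constructible derived category. Each $I'_u$-orbit is an affine space and carries at most one irreducible equivariant local system, which has rank one and finite monodromy.

We recall some elementary facts from \cite[Sections 1.6 and 2]{AB}. The orbits in $X$ carrying such a local system are
\[
X^w=I'_uwI/I=w_0\cdot (Iw_0wI/I),\qquad w\in{}^fW.
\]
Let $\std_w$ and $\cstd_w$ be the corresponding standard and costandard perverse sheaves. The functor $\Av=\std_e*(-):D^b_I(X)\to D^b_{\IW}(X)$ is $t$-exact, and
\begin{equation}\label{eqn:av}
\Av(\Delta_{vw})\cong\std_w,\qquad \Av(\nabla_{vw})\cong\cstd_w\qquad (v\in W_f,\ w\in{}^fW).
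\end{equation}

On a connected component of $\Gr$, the dimensions of the relevant orbits all have the same parity. As for the Satake category, this has the following consequence.

\begin{proposition}[\cite{BGMRR}, Section 3.2]\label{prop:clean}
The category $\Perv_{\IW}(\Gr)$ is semisimple. Each irreducible object is both the $!$-extension and the $*$-extension of its restriction to a single orbit. In particular, $\Hom(\cC,\cC'[i])=0$ for $\cC,\cC'\in\Perv_{\IW}(\Gr)$ and $i\neq0$.
\end{proposition}

The hypothesis on $G$ in \cite{BGMRR} holds for adjoint groups. The general case follows, since each component of $\Gr$ maps by a universal homeomorphism onto a component of the affine Grassmannian of the adjoint group.

\subsection{Tilting sheaves and minimal complexes}

An object of $\Perv_{\IW}(X)$ is \emph{tilting} if it has a filtration by standard objects and a filtration by costandard objects. The category $\Perv_{\IW}(X)$ is a highest weight category, with derived category $D^b_{\IW}(X)$ by \cite[Lemma 1]{AB}, so the theory of \cite{R} and \cite[Section 1]{BBM} applies. The indecomposable tilting objects $\cT_w$ are indexed by $w\in{}^fW$. The support of $\cT_w$ is $\overline{X^w}$, and its restriction to $X^w$ has rank one. The natural functor from the bounded homotopy category of tilting objects is an equivalence
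\begin{equation}\label{eqn:kb}
K^b(\mathrm{Tilt}_{\IW}(X))\xrightarrow{\ \sim\ } D^b_{\IW}(X).
\end{equation}

\begin{definition}
A bounded complex of tilting objects is \emph{minimal} if no component of its differential between indecomposable summands is an isomorphism.
\end{definition}

An invertible component can be removed by splitting off a contractible summand. Hence every object of $D^b_{\IW}(X)$ is represented by a minimal complex.

\subsection{Convolution and duality}

Let $Z=X$ or $\Gr$, and consider the projections
\[
X\xleftarrow{\ q\ }X\times Z\xrightarrow{\ p\ }Z.
\]
An object $\cG\in D^b_I(Z)$ determines a $G(F)$-equivariant complex $\tilde{\cG}$ on $X\times Z$ whose restriction to $\{gI\}\times Z$ is the translate of $\cG$ by $g$. Convolution is given by
\[
\cF*\cG=p_!(q^*\cF\otimes\tilde{\cG}).
\]
The support of $q^*\cF\otimes\tilde\cG$ is a projective variety. As usual, sheaf operations are performed on sufficiently large projective subvarieties of $X$ and $Z$.

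\begin{definition}
An object $\cF$ of $\Perv_I(X)$ or $\Perv_{\IW}(X)$ is \emph{convolution-exact} if $\cF*\cG$ is perverse for all $\cG\in\Perv_I(X)$.
\end{definition}

The next lemma is well known, cf.\ \cite[Remark 7]{AB}.

\begin{lemma}\label{lem:exact}
If $\cT\in\Perv_{\IW}(X)$ is tilting and $\cG\in\Perv_I(Z)$, then $\cT*\cG$ is perverse.
\end{lemma}

\begin{proof}
Locally over $X$, a section of $G(F)\to X$ identifies $q^*\cF\otimes\tilde\cG$ with $\cF\boxtimes\cG$. So $\std_w*\cG$ and $\cstd_w*\cG$ are the $!$- and $*$-direct images of a perverse sheaf under the affine morphism $X^w\times Z\to Z$. By Artin vanishing \cite[Section 4.1]{BBD}, the first lies in ${}^pD^{\geq0}$ and the second in ${}^pD^{\leq0}$. Now use the two filtrations of $\cT$.
\end{proof}

Verdier duality replaces $\psi$ by $-\psi$. To correct this, choose $\tau\in T(k)$ on which every simple root takes the value $-1$, and let it act on $X$ and $\Gr$ by left translation. Then $\DD'=\tau^*\DD$ is an anti-autoequivalence of $D^b_{\IW}(Z)$ which exchanges the standard and costandard objects of each orbit. It therefore fixes, up to isomorphism, each $\cT_w$ and each irreducible perverse sheaf. Verdier duality commutes with convolution, and an irreducible $\cG\in\Perv_I(\Gr)$ is self-dual. So for such $\cG$ there is an isomorphism, natural in $\cF\in D^b_{\IW}(X)$,
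\begin{equation}\label{eqn:dual}
\DD'(\cF*\cG)\cong(\DD'\cF)*\cG.
\end{equation}

\section{Tilting complexes and convolution to the affine Grassmannian}

\subsection{Morphisms between tilting sheaves}

We first compute the right adjoint of convolution on an irreducible object.

\begin{lemma}\label{lem:adjoint}
Let $\cG\in\Perv_I(\Gr)$ and $\cC\in\Perv_{\IW}(\Gr)$ be irreducible. There are a semisimple object $\cL\in\Perv_{\IW}(X)$ and an isomorphism
\[
\Hom(\cF*\cG,\cC)\cong\Hom(\cF,\cL[N]),
\]
natural in $\cF\in D^b_{\IW}(X)$.
\end{lemma}

\begin{proof}
Put $\cP=\tilde\cG\otimes p^*\DD\cC[N]$ and $\cL=\DD q_!\cP$. Since $\tilde\cG$ is $G(F)$-equivariant, $\cL$ lies in $D^b_{\IW}(X)$. The usual adjunctions give the required isomorphism, because
\[
q_*R\mathcal{H}om(\tilde\cG,p^!\cC)\cong\DD q_!(\tilde\cG\otimes p^*\DD\cC)=\cL[N].
\]
It remains to show that $q_!\cP$ is perverse and semisimple.

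Say $\cG$ is the IC sheaf of $IxK/K$. The restriction $\cG'$ of $\tilde\cG[N]$ to $X\times\{K\}$ is then the IC sheaf of $Kx^{-1}I/I$, a variety whose dimension is larger by $N$. Locally over $\Gr$, a section of $G(F)\to\Gr$ identifies $\cP$ with $\cG'\boxtimes\DD\cC$. Thus $\cP$ is the IC sheaf of a local system with finite monodromy, and its support is projective.

By Proposition \ref{prop:clean}, $\cP$ is both the $!$-extension and the $*$-extension of its restriction to $X\times O$, for a single $I'_u$-orbit $O\subset\Gr$. So $q_!\cP=q_*\cP$ is both the $!$- and the $*$-direct image of a perverse sheaf under the affine morphism $X\times O\to X$. It is perverse by Artin vanishing, and semisimple by the decomposition theorem \cite{BBD}.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\cG\in\Perv_I(\Gr)$ be irreducible. If $f:\cT_y\to\cT_z$ is not an isomorphism, then $f*\cG=0$.
\end{proposition}

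\begin{proof}
By Lemma \ref{lem:exact} and Proposition \ref{prop:clean}, $\cT_z*\cG$ is a semisimple perverse sheaf. It therefore suffices to fix an irreducible $\cC\in\Perv_{\IW}(\Gr)$ and to show that $a\circ(f*\cG)=0$ for every $a:\cT_z*\cG\to\cC$.

Let $\cL$ be as in Lemma \ref{lem:adjoint}, and represent $\cL[N]$ by a bounded complex $\mathcal{Q}^\bullet$ of tilting objects. Let $\cT$ be a finite direct sum of distinct $\cT_w$, including $\cT_y$, $\cT_z$, and all those which occur in $\mathcal{Q}^\bullet$. Let $E=\End(\cT)$, a finite-dimensional algebra, and let $J$ be its radical. Then $f\in J$, and $E/J=\prod_w\Ql e_w$, where $e_w$ is the projector onto $\cT_w$. Consider the finite-dimensional right $E$-module
\[
M=\Hom(\cT*\cG,\cC)=\Hom(\cT,\cL[N]).
\]
We will show that $M$ is semisimple. This gives $Mf=0$, as required.

\emph{Step 1: the algebra $\End_E(M)$ is semisimple.} The functor $\Hom(\cT,-)$ identifies finite direct sums of summands of $\cT$ with finitely generated projective $E$-modules. By \eqref{eqn:kb}, the complex of projective modules $\Hom(\cT,\mathcal{Q}^\bullet)$ has $i$th cohomology
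\[
\Hom(\cT,\cL[N+i])=\Hom(\cT*\cG,\cC[i]).
\]
This vanishes for $i\neq0$ by Lemma \ref{lem:exact} and Proposition \ref{prop:clean}. The complex is thus quasi-isomorphic to $M$, and
\[
\End_E(M)\cong\End_{K^b}(\mathcal{Q}^\bullet)\cong\End(\cL).
\]
The last algebra is semisimple because $\cL$ is a semisimple perverse sheaf.

\emph{Step 2: the modules $M/MJ$ and $\soc M$ are isomorphic.} Choose isomorphisms $\DD'\cC\cong\cC$ and $\DD'\cT_w\cong\cT_w$. Then $\DD'$ induces an anti-automorphism $\sigma$ of $E$ fixing each $e_w$. By \eqref{eqn:dual} it also induces a linear bijection $b\mapsto b^\dagger$ from $M$ to $\Hom(\cC,\cT*\cG)$. For $a,b\in M$ set
\[
\langle a,b\rangle=a\circ b^\dagger\in\End(\cC)=\Ql .
\]
This form is nondegenerate because $\cT*\cG$ is semisimple. The naturality of \eqref{eqn:dual} gives $\langle a,br\rangle=\langle a\sigma(r),b\rangle$ for $r\in E$. Since $\sigma(J)=J$, we have $\langle a,MJ\rangle=0$ exactly when $aJ=0$, that is, when $a\in\soc M$. We obtain a perfect pairing of $\soc M$ with $M/MJ$ for which every $e_w$ is self-adjoint. These two semisimple modules therefore have the same multiplicities.

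\emph{Step 3: the module $M$ is semisimple.} By Step 2 there is an endomorphism
\[
\varphi:M\twoheadrightarrow M/MJ\cong\soc M\hookrightarrow M
\]
with image $\soc M$. By Step 1, the right ideal $\varphi\End_E(M)$ is generated by an idempotent, which has the same image as $\varphi$. Thus $\soc M$ is a direct summand of $M$. A complement has zero socle, so it is zero.
\end{proof}

\subsection{Nonvanishing of convolution}

\begin{lemma}\label{lem:nonzero}
For every $w\in{}^fW$ there is an irreducible $\cG\in\Perv_I(\Gr)$ with $\cT_w*\cG\neq0$.
\end{lemma}

\begin{proof}
Put $y=w_0w$. We first find $x\in W$ such that $\ell(yx)=\ell(y)+\ell(x)$ and $yx$ is minimal in $yxW_f$. Let $A$ be the fundamental alcove, and let $\alpha$ run over the roots which are positive on $A$. For $z\in W$, let $n_\alpha(z)$ be the value of $\lfloor\alpha\rfloor$ on $zA$. Counting separating hyperplanes gives
\[
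\ell(z^{-1}z')=\sum_\alpha|n_\alpha(z)-n_\alpha(z')|.
\]
We have $n_\alpha(e)=0$, and $n_\alpha(y)<0$ because $wA$ is dominant. Choose a translation $t_\mu\in W$ with $\alpha(\mu)\leq n_\alpha(y)$ for all $\alpha$. Then for all $v\in W_f$,
\[
n_\alpha(t_\mu v)\leq n_\alpha(t_\mu)=\alpha(\mu)\leq n_\alpha(y)<n_\alpha(e).
\]
So $x=y^{-1}t_\mu$ has both properties.

Let $\cG$ be the IC sheaf of $\Gr_x=IxK/K$. By the choice of $x$, both maps
\[
IyI\times^I IxI/I\longrightarrow IyxI/I\longrightarrow\Gr
\]
are injective. Hence so is the multiplication map $IyI\times^I\Gr_x\to\Gr$. Translating by $w_0$, we see that $p$ is injective on
\[
S=\{(gI,g\xi)\ :\ gI\in X^w,\ \xi\in\Gr_x\}\subset X\times\Gr.
\]
The complex $q^*\cT_w\otimes\tilde\cG$ is supported on $\overline S$ and has nonzero stalks along $S$. As $\dim(\overline S\smallsetminus S)<\dim S=\dim p(S)$, some fiber of $p$ meets $\overline S$ in a single point, which lies in $S$. By base change, the corresponding stalk of $\cT_w*\cG$ is nonzero.
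\end{proof}

\subsection{Proofs of Theorems \ref{thm:terms} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:terms}]
Apply $-*\cG$ to the stupid filtration of $\cT^\bullet$. Each $\cT^i*\cG$ is perverse by Lemma \ref{lem:exact}, so ${}^pH^i(\cF*\cG)$ is the $i$th cohomology of the complex of perverse sheaves $\cT^\bullet*\cG$. Since $\cT^\bullet$ is minimal, the differential of this complex is zero by Proposition \ref{prop:key}. This proves the first assertion, and the second follows from Lemma \ref{lem:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Tilting objects are convolution-exact by Lemma \ref{lem:exact}. Conversely, let $\cF\in\Perv_{\IW}(X)$ be convolution-exact and let $\cG\in\Perv_I(\Gr)$. Then
\[
\pi^*(\cF*\cG)[N]\cong\cF*(\pi^*\cG[N])
\]
is perverse. The functor $\pi^*[N]$ is $t$-exact and kills no nonzero object, so $\cF*\cG$ is perverse. By Theorem \ref{thm:terms}, a minimal complex representing $\cF$ is concentrated in degree zero. Thus $\cF$ is tilting.

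Finally, let $\cF\in\Perv_I(X)$ be convolution-exact. For $\cG\in\Perv_I(X)$, the object $\Av(\cF)*\cG\cong\Av(\cF*\cG)$ is perverse because $\Av$ is $t$-exact. So $\Av(\cF)$ is convolution-exact, and hence tilting.
\end{proof}

\section{The noncommutative Springer $t$-structure and the Radon transform}\label{sec:radon}

This section is independent of the preceding one. We describe both $t$-structures in Theorem \ref{thm:radon} in terms of the objects $\cstd_w$.

\subsection{The noncommutative Springer $t$-structure}

Let $\tilde{\mathcal N}$ be the Springer resolution for the dual group $G^\vee$. By \cite[Section 1.5]{BM}, modules over the noncommutative Springer resolution define a bounded $t$-structure on $D^b(\mathrm{Coh}^{G^\vee}(\tilde{\mathcal N}))$ for which $R\Gamma$ is $t$-exact and positive elements of the extended affine braid group act by right $t$-exact functors. See also the summary in \cite[Section 2]{BL}.

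By definition, $(\Dmod^{\leq0},\Dmod^{\geq0})$ is the image of this $t$-structure under the equivalence $D^b(\mathrm{Coh}^{G^\vee}(\tilde{\mathcal N}))\cong D^b_{\IW}(X)$ of \cite{AB}. The equivalence sends $\mathcal O_{\tilde{\mathcal N}}$ to $\std_e$, and it matches the positive braid lifts of elements of $W$ with convolution by costandard sheaves (see \cite[Section 6]{BM} and \cite{B}). Since taking $G^\vee$-invariants is exact, the two properties above give:
\begin{enumerate}[label=(\alph*)]
\item\label{it:norm} $R\Hom(\std_e,-)$ is $t$-exact for this $t$-structure;
\item\label{it:pos} $\Dmod^{\leq0}*\nabla_w\subset\Dmod^{\leq0}$ for all $w\in W$.
\end{enumerate}

\begin{proposition}\label{prop:aisle}
The category $\Dmod^{\leq0}$ is generated under extensions by the objects $\cstd_w[n]$ with $w\in{}^fW$ and $n\geq0$.
\end{proposition}

\begin{proof}
By \ref{it:norm} we have $\Hom(\std_e,\Dmod^{\geq1})=0$, so $\std_e\in\Dmod^{\leq0}$. By \ref{it:pos} and \eqref{eqn:av}, it follows that $\cstd_w=\std_e*\nabla_w\in\Dmod^{\leq0}$.

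Conversely, let $\cF\in\Dmod^{\leq0}$. For $w\in{}^fW$ and $i>0$, the same facts give
\[
\Hom(\std_w,\cF[i])=\Hom(\std_e,\cF*\nabla_{w^{-1}}[i])=0.
\]
So the $!$-restriction of $\cF$ to each orbit lies in nonpositive perverse degrees. Since $\cF$ is an iterated extension of the $*$-direct images of these restrictions, the result follows.
\end{proof}

\subsection{The Radon transform on finite truncations}

We recall the setting of \cite[Sections 4.1 and 5.2]{Y}, working on one connected component at a time. Let $I^-\subset G(k[t^{-1}])$ be the preimage of $B^-$, and let $Y=G(F)/I^-$. For $u\in W$ maximal in $W_fu$, the $I$-orbits indexed by $w\leq u$ form a closed subset $X_{\leq u}\subset X$ and an open subset $Y_{\leq u}\subset Y$, both stable under $K$. A small enough congruence subgroup acts trivially on $X_{\leq u}$ and freely on $Y_{\leq u}$, with quotient $Z_{\leq u}$ of finite type. A complex on $Y$ is a compatible family of complexes on the $Z_{\leq u}$, and the perverse $t$-structure is defined term by term.

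Pairs of flags in general position give a $K$-equivariant correspondence
\[
X_{\leq u}\xleftarrow{\ a\ }U\xrightarrow{\ b\ }Z_{\leq u}.
\]
For complexes supported on $X_{\leq u}$, the term of the Radon transform on $Z_{\leq u}$ is given by $R=b_!a^*[\dim Z_{\leq u}]$. Its right adjoint is $R'=a_*b^![-\dim Z_{\leq u}]$. Let $\tilde\Delta_w$ be the standard perverse sheaf of the $I$-orbit in $Z_{\leq u}$ indexed by $w\leq u$. Yun proves that
\begin{equation}\label{eqn:yun}
R(\nabla_w)\cong\tilde\Delta_w,\qquad R'(\tilde\Delta_w)\cong\nabla_w .
\end{equation}

Each $K$-orbit in $Z_{\leq u}$ fibers over $G/B$, and its $I$-orbits and $I'_u$-orbits are the preimages of the Schubert cells for $B$ and $B^-$. Applying \eqref{eqn:av} on $G/B$, we see that the standard objects of $D^b_{\IW}(Z_{\leq u})$ are exactly the $\tstd_w=\Av(\tilde\Delta_w)$ with $w\in{}^fW$ and $w\leq u$.

\begin{lemma}\label{lem:radon}
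The functor $R:D^b_{\IW}(X_{\leq u})\to D^b_{\IW}(Z_{\leq u})$ is fully faithful and sends $\cstd_w$ to $\tstd_w$.
\end{lemma}

\begin{proof}
The functor $\Av$ is convolution with a sheaf on the projective variety $G/B$, so it commutes with direct and inverse images along $K$-equivariant maps. Applying it to \eqref{eqn:yun} gives $R(\cstd_w)\cong\tstd_w$ and $R'(\tstd_w)\cong\cstd_w$. The unit $\cstd_w\to R'R(\cstd_w)$ is nonzero because $R(\cstd_w)\neq0$. As $\End(\cstd_w)=\Ql$, it is an isomorphism. The $\cstd_w$ generate $D^b_{\IW}(X_{\leq u})$, so the unit is an isomorphism on all objects.
\end{proof}

\subsection{Proof of Theorem \ref{thm:radon}}

\begin{proof}
Let $\cF\in D^b_{\IW}(X)$, and take any sufficiently large $u$. If $\cF\in\Dmod^{\leq0}$, then Proposition \ref{prop:aisle} and Lemma \ref{lem:radon} show that $R(\cF)$ is an iterated extension of objects $\tstd_w[n]$ with $n\geq0$. Hence $R(\cF)\in{}^pD^{\leq0}$. If $\cF\in\Dmod^{\geq0}$, the same two results give
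\[
\Hom(\tstd_w[n],R(\cF))=\Hom(\cstd_w[n],\cF)=0\qquad(n>0)
\]
for every standard object $\tstd_w$ on $Z_{\leq u}$. Hence $R(\cF)\in{}^pD^{\geq0}$.

The Radon transform $D^b_{\IW}(X)\to D^b_{\IW}(Y)$ is therefore $t$-exact, and so it intertwines the cohomology functors of the two $t$-structures. By Lemma \ref{lem:radon} it kills no nonzero object. It follows that $\cF$ lies in $\Dmod^{\leq0}$, respectively $\Dmod^{\geq0}$, if and only if its Radon transform lies in ${}^pD^{\leq0}$, respectively ${}^pD^{\geq0}$.
\end{proof}

\end{document}
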